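\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rn}{\mathring{\nabla}}

\begin{document}

\begin{titlepage}
\vspace*{2cm}
\begin{center}
{\large Exact Perturbative Vacua in String Geometry Theory}

\vspace{1cm}
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\begin{abstract}
\noindent
We construct exact solutions of string geometry theory around which the two-point function of a gauge-invariant metric fluctuation equals the worldsheet path integral with a spatial lattice cutoff. Such a solution exists for every genus, all moduli and every lattice, and for an arbitrary metric, two-form and dilaton on a closed target manifold, to which flat directions may be added. Earlier derivations used a Newtonian limit and a limit of infinite dimension, and on curved targets they did not impose the full field equations. Here the field equations hold and neither limit is taken. The result extends to lattice-regularized superstrings and open strings. For closed bosonic strings in flat space the solution is elementary and we also remove the cutoff: at every genus, for a dense set of moduli, the renormalized two-point function converges to the matter part of the Polyakov integrand, including its determinant. The construction applies equally to Hamiltonians unrelated to strings, so the field equations alone do not select the worldsheet theory.
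\end{abstract}
\vfill
\end{titlepage}

\tableofcontents

\section{Introduction}

A non-perturbative formulation of string theory has to give back string perturbation theory when it is expanded around a classical solution. String geometry theory, proposed by Sato \cite{Sato}, is a theory of gravity on infinite-dimensional manifolds whose points are equal-time slices of worldsheets together with their embeddings. The main evidence for it is the statement that a tree-level two-point function of the metric on these manifolds is the Polyakov path integral at all genera.

This statement has been derived in increasing generality but, to our knowledge, always in a limit. In \cite{Sato} the target is flat. The string Hamiltonian appears after the Newton constant is sent to zero, a weak-field derivative expansion is made, and the formal dimension $D$ of the manifold is sent to infinity. The second step was identified as a Newtonian limit in \cite{SS}. Curved targets were treated to first order in the background fields in \cite{SSU,SU}. The most general results are those of Nagasaki, Sato and Tanaka \cite{NST}, who work to all orders in the background fields, and their heterotic extension \cite{NS}. The method of \cite{NST} again uses a derivative expansion and $D\to\infty$. It also sets all but one component of the fluctuation to zero, and it chooses one component of the vacuum metric so as to produce the string potential, without imposing the full field equations. In \cite{Sato,SS,SSU,NST} the couplings linear in the momentum, such as that of the $B$-field, are introduced by adding to the action terms whose integral vanishes, and the worldsheet functional integral is treated formally.

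In this paper we obtain the worldsheet integral without these approximations. For each worldsheet, each spatial lattice on it and each background $(G,B,\Phi)$, we construct a Ricci-flat string manifold. It solves the field equations of \cite{Sato} and also those of \cite{NST,NS}. One gauge-invariant fluctuation decouples from all others by symmetry, and its two-point function at suitable momenta is exactly the regularized path integral (Theorem \ref{thm:main} and Corollary \ref{cor:string}). All couplings come from the metric of the string manifold. In flat space we prove that the two-point function has the expected continuum limit at every genus (Theorem \ref{thm:cont}). Worldsheet fermions and boundaries can be included at finite cutoff (Theorem \ref{thm:bundle}).

The construction combines two known ideas. The first is that a Schr\"odinger operator is the null reduction of a wave operator \cite{Eisenhart,DBKP}; for linearized gravity see \cite{BRT}. The metric that this requires does not in general solve the Einstein equations. The second is Tseytlin's observation \cite{Tseytlin} that a renormalization group flow defines a solution of the metric--dilaton equations with two more dimensions. A related, approximately Ricci-flat embedding of the Ricci flow is given in \cite{Perelman}. We apply the second construction to the metric supplied by the first. What has to be shown is that the Ricci flow of this indefinite metric exists, and that the added dimensions do not disturb the propagator. Our lattice is essentially that of Giles and Thorn \cite{GT}, and the continuum limit uses a theorem of Izyurov and Khristoforov \cite{IK}.

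The scope of the results is as follows. They concern the integrand for each worldsheet, with a target of Euclidean signature. The integration over worldsheets is taken over from \cite{Sato} and is not analysed. We remove the cutoff only for closed bosonic strings in flat space, on a dense set of moduli. As in the earlier work, the vacuum is chosen so as to encode the worldsheet theory.

Section 2 fixes the setting and the regularization. Section 3 constructs the vacua, and section 4 computes the two-point function. Section 5 takes the continuum limit in flat space. Section 6 treats superstrings and open strings. Sections 7 and 8 contain the conclusion and a discussion, and the appendix collects the curvature formulas.

\section{String geometry and regularized worldsheets}

Let $\bar\Sigma$ be a connected Riemann surface with incoming and outgoing punctures. Let $\omega=d\bar\tau+i\,d\bar\sigma$ be the Abelian differential with imaginary periods and with the residues chosen in \cite{Sato}. The metric $\bar h=|\omega|^2$ is flat except at the zeros of $\omega$, where strings join or split, and each slice of constant $\bar\tau$ has total length $2\pi$. A point of the model space of \cite{Sato} is a triple $[\bar h,X,\bar\tau]$, where $X$ belongs to the Hilbert space $\mathsf L=L^2([0,2\pi],\R^d)$.

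The label $\bar h$ is discrete in the topology of \cite{Sato}, so propagators are diagonal in it and we may fix it. We write $u:=\bar\tau$ and restrict $u$ to an interval $[0,T]$ that contains all interaction times in its interior. We denote this part of the surface by $\Sigma$ and its Euler number by $\chi$. Then $\omega$ has $-\chi$ zeros, counted with multiplicity. A string manifold is obtained by patching open sets of $[0,T]\times\mathsf L$.

The action of \cite{Sato} is
\begin{equation}
S=\frac1{G_N}\int\mathcal Dh\,\mathcal DX\,d\bar\tau\,\sqrt{\cG}
\Bigl(-\mathcal R+\frac{G_N}{4}\mathcal F_{IJ}\mathcal F^{IJ}\Bigr).
\label{action}
\end{equation}
The later papers use the Lagrangian $e^{-2\phi}(\mathcal R+4|\nabla\phi|^2-\frac12|\mathcal H|^2)$, supplemented in \cite{NS} by gauge and form fields. A Ricci-flat metric with all other fields zero solves each of these models. Our results hold for each of them, up to a constant factor in the propagator.

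To give a meaning to the infinite traces, we use only vacua that are metric products $\mathcal N\times\mathsf L'$, where $\mathcal N$ has finite dimension and $\mathsf L'$ is a flat separable Hilbert space. These are string manifolds because $\R^k\times\mathsf L'\cong\mathsf L$. Their curvature has finitely many non-zero components, so no $\delta(0)$ occurs in the field equations. Actions are understood per unit volume of the directions on which nothing depends. Equivalently, one may keep any finite number, at least two, of the coordinates of $\mathsf L'$. No formula depends on that number. We allow the fields to be complex, as does \cite{Sato}, where the background gauge field is imaginary. For bosonic strings with $B=0$ our metrics are real.

We now define the worldsheet integral to be reproduced. The target is $M=M_0\times\R^{d'}$, where $M_0$ is a closed manifold, possibly a point. The metric $G$ is the product of any Riemannian metric on $M_0$ with the flat metric. The two-form $B$ and the function $\Phi$ are arbitrary smooth real fields on $M_0$. In units $2\pi\alpha'=1$ the string action is
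\begin{equation}
S_s=\int_\Sigma du\,d\bar\sigma\Bigl(\tfrac12G_{\mu\nu}\bigl(\partial_uX^\mu\partial_uX^\nu+\partial_{\bar\sigma}X^\mu\partial_{\bar\sigma}X^\nu\bigr)
+iB_{\mu\nu}\partial_uX^\mu\partial_{\bar\sigma}X^\nu\Bigr)-\sum_P\Phi(X(P)).
\label{Ss}
\end{equation}
The sum runs over the zeros of $\omega$ with multiplicity. The last term is $\frac1{4\pi}\int\sqrt{\bar h}\,R_{\bar h}\Phi$, since a simple zero is a cone of angle $4\pi$.

Cut $\Sigma$ along all lines of constant $\bar\sigma$ that end at a zero, and along finitely many further such lines. This divides $\Sigma$ into $N$ strips of widths $\delta_1,\dots,\delta_N$, each running from $u=0$ to $u=T$. Choose times $0=u_0<\dots<u_L=T$ that include the interaction times. In the row $u_{j-1}<u<u_j$, strip $k$ has a definite right neighbour $k'=\pi_j(k)$. The cycles of the permutation $\pi_j$ are the strings present in that row. Let $b_j(u)\ge0$ be smooth, supported in the row, and of integral $u_j-u_{j-1}$. To each zero $P$ assign a row $j(P)$ and a strip $k(P)$ whose common cell touches $P$.

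Let $\rho(x,x')\ge0$ be a smooth function on $M_0\times M_0$ that is positive off the diagonal and equals the squared distance near it. Extend it to $M$ by adding the squared distance in $\R^{d'}$. Let $\ell(x,x')\in T_xM_0$ be smooth and equal to $\exp_x^{-1}x'$ near the diagonal. On $Q=M^N$, with one point $X_k$ for each strip, define
\begin{align}
g&=\sum_k\delta_k\,G_{\mu\nu}(X_k)\,dX_k^\mu dX_k^\nu,\nonumber\\
A&=i\sum_jb_j(u)\sum_k\frac{2\delta_k}{\delta_k+\delta_{k'}}\,B_{\mu\nu}(X_k)\,\ell^\nu(X_k,X_{k'})\,dX_k^\mu,\label{data}\\
V&=\sum_jb_j(u)\sum_k\frac{\rho(X_k,X_{k'})}{\delta_k+\delta_{k'}}
-\sum_P\frac{b_{j(P)}(u)}{\int b_{j(P)}}\,\Phi(X_{k(P)}).\nonumber
\end{align}
Then $\int du\,\bigl(\frac12g(\partial_uX,\partial_uX)+A(\partial_uX)+V\bigr)$ is a lattice version of (\ref{Ss}). Its path integral is
\begin{equation}
K(X_f,X_i)=\int d\mu_{X_i\to X_f}\exp\Bigl(-\int A\circ dX-\int_0^TV\,du\Bigr),
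\label{FK}
\end{equation}
where $\mu_{X_i\to X_f}$ is the pinned Wiener measure of $g$, with total mass equal to the heat kernel, and $\circ$ denotes the Stratonovich integral. The integrand is bounded, because $A$ is imaginary and $V$ is bounded below. By the Feynman--Kac--It\^o formula, $K$ is the kernel, with respect to the volume of $g$, of the evolution from $0$ to $T$ under $(\partial_u+H)f=0$, where
\begin{equation}
H(u)=-\tfrac12g^{ij}(\nabla_i+A_i)(\nabla_j+A_j)+V.
\label{Hstring}
\end{equation}

\section{Exact perturbative vacua}

It costs nothing to treat a larger class of Hamiltonians, and we will need it in section 6. Let $Q=Q_0\times\R^m$ with $Q_0$ closed. Consider a smooth family of scalar operators on $Q$ with complex coefficients,
\begin{equation}
H(u)=-\tfrac12g^{ij}(u,x)\,\partial_i\partial_j+(\text{lower order}),\qquad 0\le u\le T.
\end{equation}
We call it \emph{admissible} if $\operatorname{Re}g^{ij}$ is positive definite, $g^{ij}$ does not depend on the coordinates of $\R^m$, and the other coefficients are polynomials of bounded degree in them. The operator (\ref{Hstring}) is admissible.

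The matrix $g^{ij}$ is invertible. Comparing first the terms of order one and then those of order zero, we find a unique one-form $A$ and a unique function $W$ such that
\begin{equation}
H=-\tfrac12g^{ij}(\nabla_i+A_i)(\nabla_j+A_j)+W+\tfrac12\partial_u\ln\sqrt g+\tfrac18R_g,
\label{HAW}
\end{equation}
where $R_g$ is the scalar curvature of $g$. Introduce a coordinate $v$. On $Y=[0,T]\times\R\times Q$, with coordinates $x^a=(u,v,x^i)$ and dimension $n=\dim Q+2$, put
\begin{equation}
\gamma=2\,du\,(dv+A_idx^i+W\,du)+g_{ij}dx^idx^j.
\label{brink}
\end{equation}
Its inverse is
\begin{equation}
\gamma^{-1}=2\,\partial_v(\partial_u-W\partial_v)+g^{ij}(\partial_i-A_i\partial_v)(\partial_j-A_j\partial_v).
\label{brinkinv}
\end{equation}

We evolve $\gamma$ in a parameter $s$ by the Ricci--DeTurck flow \cite{DeTurck},
\begin{equation}
\partial_s\gamma=-2\Ric(\gamma)+\mathcal L_\xi\gamma,\qquad
\xi^a=\gamma^{pq}\bigl(\Gamma^a_{pq}-\mathring\Gamma^a_{pq}\bigr).
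\label{flow}
\end{equation}
The reference connection $\rn$ is the product of the Levi-Civita connection of a fixed Riemannian metric on $Q_0$ with the trivial connection in the other directions. The flow of an indefinite metric is not parabolic on $Y$, so its existence needs a proof.

We use the standard existence theorem for strongly parabolic systems \cite{Taylor,Amann} in the following form. Consider
\begin{equation}
\partial_sf=k^{ij}(s,x,f)\,\rn_i\rn_jf+F(s,x,f,\rn f)
\label{para}
\end{equation}
for a section $f$ of a complex vector bundle over a closed manifold. Suppose that the data are smooth, that $k^{ij}$ acts on $f$ as a scalar, and that $\operatorname{Re}k^{ij}$ is positive definite initially. Then there is a unique smooth solution for a short time. If the system is linear, the solution exists as long as the coefficients are smooth and $\operatorname{Re}k^{ij}$ is positive definite. If the data depend smoothly on a parameter in a compact interval, so does the solution, with a common time of existence.

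\begin{lemma}\label{lem:flow}
For an admissible $H$, the flow (\ref{flow}) with initial value (\ref{brink}) has a smooth solution on an interval $0\le s<s_*$. For each $s$ it has the form (\ref{brink}), with $v$-independent fields $g_s$, $A_s$, $W_s$, and its scalar curvature $R$ equals $R_{g_s}$.
\end{lemma}

\begin{proof}
The right-hand side of (\ref{flow}) equals $\gamma^{pq}\rn_p\rn_q\gamma_{ab}$ plus contractions of $\gamma$ and $\gamma^{-1}$ with either two factors $\rn\gamma$ or one factor of the curvature of $\rn$ \cite[Lemma 2.1]{Shi}. This is an algebraic identity, so it holds in any signature and for complex metrics. By (\ref{brinkinv}), $\gamma^{uu}=\gamma^{ui}=0$. On $v$-independent fields the leading term is therefore $g^{ij}\rn_i\rn_j\gamma_{ab}$.

Give weight $0$ to $g$ and to derivatives along $Q$, weight $1$ to $A$ and $\partial_u$, and weight $2$ to $W$. Give weight $+1$ to a lower index $u$ or an upper index $v$, and weight $-1$ to a lower $v$ or an upper $u$. By (\ref{brink}) and (\ref{brinkinv}), each component of $\gamma$, of $\gamma^{-1}$ and of their derivatives is homogeneous, with weight equal to that of its indices. Products and contractions preserve this property. We apply it to the components of the right-hand side of (\ref{flow}).

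The $vv$ and $vi$ components have negative weight and vanish. The $uv$ and $ij$ components have weight zero, so they contain none of $A$, $W$, $\partial_u$. They can be computed for the product metric $2\,du\,dv+g$. Hence the $uv$ component vanishes, and the $ij$ component is the Ricci--DeTurck operator of $g$. The same argument gives $R=R_g$. The $ui$ component has weight one, so it is affine in $A$ and contains neither $W$ nor $\partial_uA$. The $uu$ component has weight two, so it is affine in $W$ and does not contain $\partial_uW$. The flow thus reduces to
\begin{align}
\partial_sg&=g^{ij}\rn_i\rn_jg+F_0(g,\rn g),\nonumber\\
\partial_sA&=g^{ij}\rn_i\rn_jA+\mathcal P_1A+F_1,\label{tri}\\
\partial_sW&=g^{ij}\rn_i\rn_jW+\mathcal P_2W+F_2.\nonumber
\end{align}
Here $\mathcal P_1$ and $\mathcal P_2$ are linear operators of order at most one on $Q$, determined by $g$. The source $F_1$ is determined by $g$ and its derivatives. The source $F_2$ is determined by $g$, $A$ and their derivatives, and is polynomial in $A$ and its derivatives.

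We solve these equations in turn, with $u$ as a parameter. For $g$ independent of $\R^m$, the first is a system (\ref{para}) on $Q_0$. It has a solution, smooth in $u$, on an interval $[0,s_*)$ on which $\operatorname{Re}g^{ij}$ stays positive. For $A$, and then for $W$, take a polynomial in the coordinates of $\R^m$ whose degree is at least that of the initial value and of the source. Derivatives along $\R^m$ act on its coefficients as constant matrices. The coefficients therefore obey a finite linear system (\ref{para}) on $Q_0$, which is solvable on all of $[0,s_*)$.
\end{proof}

We now regard $s$ as a coordinate and add two more, $t$ and $y$. Our vacuum is
\begin{align}
\cG&=\hat G+\sum_l dz_l^2,\qquad \hat G=e^{2\alpha t}\,\bar G+e^{2\beta t}dy^2,\nonumber\\
\bar G&=2\,ds\,dt+R\,ds^2+\gamma_{ab}(dx^a+\xi^ads)(dx^b+\xi^bds),
\label{vacuum}
\end{align}
where $z_1,z_2,\dots$ are orthonormal coordinates of $\mathsf L'$ and
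\begin{equation}
\alpha=-\frac1{n+1+\sqrt{n+1}},\qquad\beta=-\frac1{\sqrt{n+1}}.
\label{exps}
\end{equation}
All other fields vanish. The metric is smooth up to and including $s=0$.

\begin{lemma}\label{lem:flat}
The metric (\ref{vacuum}) is Ricci-flat.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}
\Ric(\bar G)+\bar\nabla\bar\nabla t=0,\qquad \bar\Box t=|dt|_{\bar G}^2=-R.
\label{soliton}
\end{equation}
These are the metric--dilaton equations with dilaton $t/2$. For $\xi=0$, $\bar G$ is the ansatz of \cite[section 4]{Tseytlin}.

Let a dot denote $\partial_s-\mathcal L_\xi$, so that $\dot\gamma_{ab}=-2R_{ab}$ and $\tr\dot\gamma=-2R$. We use (\ref{A2})--(\ref{A4}) with $\kappa=R$. The components of $\Ric(\bar G)+\bar\nabla\bar\nabla t$ with an index $t$ vanish identically. The others are
\begin{align}
ab:&\quad R_{ab}+\tfrac12\dot\gamma_{ab},\nonumber\\
sa:&\quad-\nabla^bR_{ab}+\partial_aR-\tfrac12\partial_aR,\\
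ss:&\quad\tfrac12\bigl(\dot R-\Box_\gamma R-2R_{ab}R^{ab}\bigr).\nonumber
\end{align}
The first vanishes by the flow equation, and the second by the contracted Bianchi identity. The third vanishes by the variation formula for the scalar curvature,
\begin{equation}
\dot R=-\Box_\gamma\tr\dot\gamma+\nabla^a\nabla^b\dot\gamma_{ab}-R^{ab}\dot\gamma_{ab}=\Box_\gamma R+2R_{ab}R^{ab}.
\end{equation}
The remaining equalities in (\ref{soliton}) follow directly from (\ref{A4}).

The exponents (\ref{exps}) satisfy
\begin{equation}
n\alpha+\beta=-1,\qquad n\alpha^2+2\alpha\beta-\beta^2=0.
\label{kasner}
\end{equation}
Substituting (\ref{soliton}) and (\ref{kasner}) in (\ref{A5}) gives $\Ric(\hat G)=0$. The flat factor does not contribute.
\end{proof}

\section{Perturbative string amplitudes from the exact vacua}

We study the fluctuation $\varphi$ defined by the replacement
\begin{equation}
dz_1^2+dz_2^2\ \longrightarrow\ e^{\varphi}dz_1^2+e^{-\varphi}dz_2^2
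\label{mode}
\end{equation}
in (\ref{vacuum}), where $\varphi$ is independent of $y$ and of all $z_l$. Such a polarization is well known to behave as a minimally coupled scalar; see for example \cite{KSS}.

\begin{lemma}\label{lem:decouple}
At quadratic order $\varphi$ is gauge invariant and mixes with no other fluctuation. Its action is
\begin{equation}
S_2=\frac1{2G_N}\int\sqrt{\hat G}\;|d\varphi|_{\hat G}^2.
\label{S2}
\end{equation}
\end{lemma}

\begin{proof}
The vacuum is invariant under translations of $y$ and $z_l$, so the fluctuations independent of these coordinates do not mix with the rest. It is also invariant under $z_1\to-z_1$, under $z_2\to-z_2$ and under $z_1\leftrightarrow z_2$. Among the $z$-independent fluctuations of the metric, scalars, vectors and forms, $\varphi$ is the only one that is even under both reflections and odd under the exchange. Hence it does not mix. No $z$-independent gauge parameter has these parities, so $\varphi$ is gauge invariant.

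The scalar curvature of $\hat G+\sum_le^{2f_l}dz_l^2$ is
\[
\hat R-2\hat\Box\textstyle\sum_lf_l-|d\sum_lf_l|^2-\sum_l|df_l|^2.
\]
For $f_1=-f_2=\varphi/2$ this is $-\frac12|d\varphi|^2$, and the volume element is unchanged. Inserting it in (\ref{action}) gives (\ref{S2}).
\end{proof}

We normalize the field by $\varphi=e^{t/2}\tilde\varphi$. Since $\det\bar G=\det g_s$ and $n\alpha+\beta=-1$,
\begin{equation}
\sqrt{\hat G}\;\hat\Box\varphi
=\sqrt{g_s}\,e^{-t}\bigl(\bar\Box\varphi-\bar\nabla t\cdot\bar\nabla\varphi\bigr)
=\sqrt{g_s}\,e^{-t/2}\bigl(\bar\Box+\tfrac12\bar\Box t-\tfrac14|dt|^2_{\bar G}\bigr)\tilde\varphi.
\end{equation}
By (\ref{soliton}) and (\ref{A4}), the action is $S_2=\frac1{2G_N}\int\sqrt{g_s}\,\tilde\varphi\,\mathcal K\tilde\varphi$ up to a surface term, where
\begin{equation}
\mathcal K=-\Box_\gamma+\tfrac14R-\bigl(2\partial_s-2\xi^a\partial_a-R\,\partial_t-R\bigr)\partial_t.
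\label{kinetic}
\end{equation}

The coefficients of $\mathcal K$ do not depend on $t$ or $v$. The tree-level two-point function at momenta $(p_t,p_v)$ is therefore $G_N$ times the inverse of the operator obtained by setting $\partial_t=ip_t$ and $\partial_v=ip_v$. We take
\begin{equation}
p_t=0,\qquad p_v=i,
\label{momenta}
\end{equation}
and the inverse that is retarded in $u$. The imaginary value of $p_v$ corresponds to a Euclidean worldsheet; a real value would give a Schr\"odinger equation. At $p_t=0$ the operator (\ref{kinetic}) contains no derivative in $s$. The two-point function is then $\delta(s-s')$ times a kernel on each slice of constant $s$, which we call the two-point function on that slice. This is why the flow solves the field equations without disturbing the propagator.

\begin{theorem}\label{thm:main}
For every admissible $H$, the configuration (\ref{vacuum}) is an exact solution of string geometry theory. At the momenta (\ref{momenta}), the kinetic operator of the decoupled fluctuation $\tilde\varphi$ on the slice $s=0$ is $2(\partial_u+H)$. Its two-point function on this slice is therefore
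\begin{equation}
\langle\tilde\varphi(u,x)\,\tilde\varphi(u',x')\rangle=\frac{G_N}2\,\theta(u-u')\,K_H(u,x;u',x')
\label{twopoint}
\end{equation}
whenever the evolution kernel $K_H$ of $\partial_u+H$ exists. This is the case for every closed $Q$, and for (\ref{Hstring}).
\end{theorem}

\begin{proof}
The first statement follows from Lemmas \ref{lem:flow} and \ref{lem:flat}, and the decoupling from Lemma \ref{lem:decouple}. From (\ref{brinkinv}),
\begin{equation}
\Box_\gamma=2\partial_u\partial_v+(\partial_u\ln\sqrt g)\,\partial_v-2W\partial_v^2+g^{ij}(\nabla_i-A_i\partial_v)(\nabla_j-A_j\partial_v).
\end{equation}
Put $\partial_t=0$ and $\partial_v=-1$ in (\ref{kinetic}), and use $R=R_g$. The result is
\begin{equation}
\mathcal K=2\partial_u+\partial_u\ln\sqrt g+2W-g^{ij}(\nabla_i+A_i)(\nabla_j+A_j)+\tfrac14R_g.
\end{equation}
At $s=0$ this equals $2(\partial_u+H)$ by (\ref{HAW}). The retarded inverse of $\partial_u+H$ is $\theta(u-u')K_H$. For closed $Q$ the evolution exists by the linear case of (\ref{para}), and for (\ref{Hstring}) it is given by (\ref{FK}).
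\end{proof}

\begin{corollary}\label{cor:string}
Take any worldsheet, lattice and background $(G,B,\Phi)$ as in section 2. Build the vacuum (\ref{vacuum}) from the data (\ref{data}), with $W=V-\frac18R_g$. Then the two-point function (\ref{twopoint}) between $u'=0$ and $u=T$ is $G_N/2$ times the regularized path integral (\ref{FK}).
\end{corollary}

The in and out states of \cite{Sato} contain an integral over worldsheets. With these states the correlation function becomes
\begin{equation}
\Delta_F(X_f;X_i)=\frac{G_N}2\int\mathcal Dh\;K(X_f,X_i).
\label{sum}
\end{equation}
This is the regularized form of the expression into which asymptotic states are inserted in \cite{Sato} to define scattering amplitudes. For constant $\Phi=\lambda$, the last term of $V$ supplies the weight $e^{-\lambda\chi}$. Since $\mathcal K$ is of first order in $\bar\tau$, the global time is itself the evolution parameter. No Schwinger parameter has to be identified with it, and the joining and splitting of strings is carried by the dependence of the vacuum on $\bar\tau$.

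\section{Continuum limit on the flat background}

Let $M=\R^d$, $B=0$ and $\Phi=\lambda$. Then $g$ is flat, $A=0$, $R=0$ and $\xi=0$, and $\Ric(\gamma)=-(\nabla^2W)\,du^2$. The flow is the heat equation $\partial_sW=\nabla^2W$. Since $V$ is quadratic in $X$, the function $\nabla^2V$ depends only on $u$, and the solution is $W_s=V+s\nabla^2V$. The vacuum is
\begin{equation}
\cG=e^{2\alpha t}\Bigl(2\,ds\,dt+2\,du\,dv+2(V+s\nabla^2V)\,du^2+\sum_k\delta_k|dX_k|^2\Bigr)+e^{2\beta t}dy^2+\sum_ldz_l^2,
\label{flatvac}
\end{equation}
with $n=dN+2$. It is real and exists for all $s\in\R$. Different slices give the same kernel up to the constant factor $\exp(-s\int\nabla^2V\,du)$. The manifold is the model space $[0,T]\times\mathsf L$ itself. The $X_k$ are the averages of $X(\bar\sigma)$ over the strips, and $v,s,t,y,z_1,z_2,\dots$ are its coefficients in an orthonormal basis of the modes with vanishing averages.

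We call $\Sigma$ \emph{commensurate} if the zeros of $\omega$ are simple and $\Sigma$ is tiled by squares of some side $\delta_0$, aligned with $u$ and $\bar\sigma$, with the zeros at corners. The interaction times, internal circumferences and twists are coordinates on a dense open subset of the moduli space \cite{GW}. A tiling exists when these lengths and $T$ are rational multiples of $2\pi$. Commensurate surfaces are therefore dense, for every genus and number of punctures.

Subdivide the tiling into squares of side $\delta=\delta_0/l$, $l=1,2,\dots$, and use its rows and strips as the lattice. Thus $N=2\pi/\delta$ and $L=T/\delta$. Let $b_j$ be supported within a distance $\epsilon$ of the middle of row $j$. For smooth maps $X_i$ and $X_f$ from the boundary circles to $\R^d$, let $K_{\delta,\epsilon}$ be $2/G_N$ times the two-point function of Corollary \ref{cor:string}, evaluated at their strip averages.

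\begin{theorem}\label{thm:cont}
There are absolute constants $c_1,c_2,c_3$ with the following property. Put
\begin{equation}
\lambda=\lambda_R-\frac d2\Bigl(\frac14\ln\delta+c_3\Bigr),\qquad
Z_\delta=\Bigl(\frac{\pi\delta}2\Bigr)^{dN/2}e^{\frac d2(c_1NL+c_2N)}.
\label{ren}
\end{equation}
Then for every commensurate $\Sigma$ and all smooth $X_i$, $X_f$,
\begin{equation}
\lim_{\delta\to0}\lim_{\epsilon\to0}Z_\delta K_{\delta,\epsilon}
=e^{-\lambda_R\chi}\,\bigl({\det}_\zeta\Delta_\Sigma\bigr)^{-d/2}
\exp\Bigl(-\frac12\int_\Sigma|\nabla X_{\rm cl}|^2\Bigr).
\label{limit}
\end{equation}
Here $\Delta_\Sigma$ is the positive Dirichlet Laplacian of $\bar h$, with the Friedrichs extension at the cones, and $X_{\rm cl}$ is the harmonic map with boundary values $X_i$, $X_f$.
\end{theorem}

The right-hand side of (\ref{limit}) is the zeta-regularized value of $\int_{X_i}^{X_f}\mathcal DX\,e^{-S_s}$. The renormalizations (\ref{ren}) do not depend on the genus, the moduli or the boundary values.

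\begin{proof}
(i) \emph{The limit $\epsilon\to0$.} Along each continuous path, $\int V\,du$ in (\ref{FK}) tends to a sum over the midpoints of the rows. Dominated convergence allows us to take the limit under the integral. By the Markov property, what remains is a Gaussian integral over the values of $X$ at the centres of the $NL$ squares, with action $\lambda\chi+S_\delta$, where
\begin{equation}
S_\delta=\frac12\sum_ew_e|\nabla_eX|^2.
\end{equation}
There is one edge $e$ for each side $e^*$ of the tiling. For an interior side, $w_e=1$ and $\nabla_eX$ is the difference of the values in the two adjacent squares. For a boundary side, $w_e=2$ and $\nabla_eX$ is the boundary average $\bar X_e$ minus the value in the square.

The Hessian of $S_\delta$, for each component of $X$, is the graph Laplacian $\Delta_\delta$ with the Dirichlet condition imposed by odd reflection. The $L-1$ full time steps and the two half steps supply the factor $(2\pi\delta)^{-dN(L-1)/2}(\pi\delta)^{-dN}$. The volume elements supply $\delta^{dNL/2}$, and the Gaussian integral supplies $(2\pi)^{dNL/2}(\det\Delta_\delta)^{-d/2}$. Hence
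\begin{equation}
\lim_{\epsilon\to0}K_{\delta,\epsilon}=e^{-\lambda\chi}\Bigl(\frac2{\pi\delta}\Bigr)^{dN/2}(\det\Delta_\delta)^{-d/2}\,e^{-\min S_\delta}.
\label{gauss}
\end{equation}

(ii) \emph{The determinant.} We use \cite[Theorem 1.1]{IK}. For a connected surface glued from squares, with Dirichlet boundary without corners and with the lattice of centres, it states that
\begin{multline}
\ln\det\Delta_\delta=c_1\,\#\{\text{squares}\}+\tfrac12c_2\,\#\{\text{boundary sides}\}\\
-\sum_P\Bigl[\Bigl(\frac{\vartheta_P}{12\pi}-\frac{\pi}{3\vartheta_P}\Bigr)\ln\delta+c(\vartheta_P)\Bigr]+\ln{\det}_\zeta\Delta_\Sigma+o(1).
\end{multline}
The $\vartheta_P$ are the cone angles, $c_1$ and $c_2$ depend only on the lattice, and $c(\vartheta)$ depends only on the lattice and the angle.\footnote{The Laplacians in \cite{IK} carry a factor $\frac12$. Since $\zeta_\Sigma(0)=\chi/8$ for our surfaces, this only changes $c_1$ and $c(4\pi)$.} We have $-\chi$ cones of angle $4\pi$. With $c_3=c(4\pi)$,
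\begin{equation}
\ln\det\Delta_\delta=c_1NL+c_2N+\chi\bigl(\tfrac14\ln\delta+c_3\bigr)+\ln{\det}_\zeta\Delta_\Sigma+o(1).
\label{det}
\end{equation}

(iii) \emph{The classical action.} We show that $\min S_\delta\to S_0:=\frac12\int|\nabla X_{\rm cl}|^2$, treating one component at a time. The function $X_{\rm cl}$ is smooth up to the boundary. Near a cone it is smooth in a holomorphic coordinate whose square is the flat coordinate. Thus $|\nabla X_{\rm cl}|=O(r^{-1/2})$, where $r$ is the distance to the cone.

Let $X^\delta$ be the restriction of $X_{\rm cl}$ to the centres. Let $J_e$ be the flux of $\nabla X_{\rm cl}$ through $e^*$ in the direction of $e$, with boundary edges oriented outwards. Then
\begin{equation}
S_\delta[X^\delta]\to S_0,\qquad\sum_e\frac{J_e^2}{2w_e}\to S_0.
\label{riemann}
\end{equation}
Indeed, outside discs of radius $\eta$ around the cones, the interior edges give Riemann sums of a smooth function, up to errors that vanish with $\delta$. The boundary edges contribute $O(\delta)$. Inside the discs each edge contributes $O(\delta^2/(r+\delta))$, for a total of $O(\eta+\delta)$. Letting $\delta\to0$ and then $\eta\to0$ proves (\ref{riemann}).

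The first limit gives $\limsup\min S_\delta\le S_0$. For the lower bound, note that the total flux out of each square vanishes. For any lattice function $X$ with the given boundary values, completing the square and summing by parts gives
\begin{equation}
S_\delta[X]\ge\sum_eJ_e\nabla_eX-\sum_e\frac{J_e^2}{2w_e}
=\sum_{e^*\subset\partial\Sigma}J_e\bar X_e-\sum_e\frac{J_e^2}{2w_e}.
\end{equation}
The boundary sum tends to $\oint X_{\rm cl}\,\partial_nX_{\rm cl}=2S_0$. Hence $\liminf\min S_\delta\ge S_0$.

Inserting this limit, (\ref{det}) and (\ref{ren}) in (\ref{gauss}) gives (\ref{limit}).
\end{proof}

\section{Including superstrings and open strings}

On a spatial lattice the worldsheet fermions have a finite-dimensional space of states, so they make the Hamiltonian matrix valued. Let $\mathcal E$ be a complex vector bundle of rank $r$ over $Q=Q_0\times\R^m$, with a Hermitian metric and a unitary connection, all pulled back from $Q_0$. Consider
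\begin{equation}
H(u)=-\tfrac12g^{ij}\nabla_i\nabla_j+\mathcal B^i(u)\nabla_i+\mathcal V(u)
\label{Hbundle}
\end{equation}
on its sections. Here $g$ is Riemannian, and $\mathcal B^i$ and $\mathcal V$ are smooth endomorphisms, not necessarily Hermitian. We assume that $g$ and $\mathcal B^i$ are independent of the coordinates of $\R^m$ and that $\mathcal V$ is polynomial in them.

\begin{theorem}\label{thm:bundle}
There is an admissible scalar operator $\tilde H$ on the unitary frame bundle $\tilde Q$ of $\mathcal E$ that acts as $H$ on the components of sections of $\mathcal E$. In the exact vacuum associated with $\tilde H$, the modes of $\tilde\varphi$ that transform along the fibres as these components have the kinetic operator $2(\partial_u+H)$, at $s=0$ and at the momenta (\ref{momenta}). Their two-point function is thus given by (\ref{twopoint}), with the matrix-valued kernel $K_H$.
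\end{theorem}

\begin{proof}
We use the usual description of sections as functions on the frame bundle \cite{BGV}. The manifold $\tilde Q$ is the product of a closed manifold with $\R^m$. A section is a function $f:\tilde Q\to\mathbb C^r$ such that $f(pk)=k^{-1}f(p)$ for $k\in U(r)$. The covariant derivative becomes the horizontal derivative $D_i$, and $g^{ij}\nabla_i\nabla_j$ becomes the horizontal Laplacian $\Delta_{\rm hor}$.

Let $T_a$ be an orthonormal basis of $u(r)$, so that $\sum_aT_aT_a=-C$ is a scalar, and let $e_a$ be the corresponding vertical vector fields. Then $e_af=-T_af$ and $e_aD_if=-T_aD_if$. The $T_a$ span all $r\times r$ matrices over $\mathbb C$. In the frame $p$ we can therefore write $\mathcal B^i=\mathcal B^{ia}(p)T_a$ and $\mathcal V=\mathcal V^a(p)T_a$. Define
\begin{equation}
\tilde H=-\tfrac12\Delta_{\rm hor}-\mathcal B^{ia}e_aD_i-\mathcal V^ae_a-\tfrac\Lambda2\,(e_ae_a+C).
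\end{equation}
The last term annihilates $f$, so $\tilde H$ applied to each component gives $Hf$. On a real covector with horizontal part $k_i$ and vertical part $q_a$, the real part of the principal symbol is
\begin{equation}
\tfrac12g^{ij}k_ik_j+(\operatorname{Re}\mathcal B^{ia})\,k_iq_a+\tfrac\Lambda2\,q_aq_a.
\end{equation}
By compactness this is positive definite for a large constant $\Lambda$. Thus $\tilde H$ is admissible, and Theorem \ref{thm:main} applies.
\end{proof}

We apply this to the type II and heterotic strings. Fix a spin structure, and take the gravitino to be a finite sum of smooth fields multiplied by odd moduli. After the auxiliary fields are eliminated, the only term of the worldsheet action with two time derivatives is $\frac12G_{\mu\nu}\partial_uX^\mu\partial_uX^\nu$ \cite{Polchinski}. Replacing $\bar\sigma$-derivatives by differences, as in (\ref{data}), gives a Lagrangian
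\begin{equation}
\tfrac12g_{ij}\partial_uX^i\partial_uX^j+\tfrac12\psi\cdot\nabla_u\psi+C_i(u,X,\psi)\,\partial_uX^i+U(u,X,\psi).
\label{Lsuper}
\end{equation}
Here $\psi$ collects the fermions of all strips, including the heterotic gauge fermions, and $C_i$ and $U$ are polynomials in $\psi$. The spin structure enters through signs on the links.

Upon quantization the $\psi$ generate a finite-dimensional Clifford algebra. Let $\mathcal E$ be the bundle of its modules, tensored with the Grassmann algebra of the odd moduli. For the heterotic string we assume that $M_0$ and the gauge bundle over it are spin, so that this bundle exists. For any operator ordering, the Hamiltonian of (\ref{Lsuper}) is $-\frac12(\nabla+\hat C)^2+\hat U$ with matrices $\hat C_i$ and $\hat U$, which is of the form (\ref{Hbundle}). Apart from the bosonic potential, the only terms that grow along $\R^m$ are proportional to the gravitino. They are nilpotent and contribute finitely many terms to the Dyson series of $K_H$. Theorem \ref{thm:bundle} therefore gives the regularized superstring path integral, with its dependence on the odd moduli. The GSO projection is part of the sum over worldsheets in (\ref{sum}).

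This holds for any choice of fermionic difference operator. We do not claim that a particular choice has a supersymmetric continuum limit. Note also that the fermionic states are carried by even coordinates, those of the fibres of $\tilde Q$. The odd coordinates of the superstring manifolds of \cite{Sato} can be added as a flat factor, which changes neither the field equations nor the equation for $\varphi$.

Open and unoriented strings require only a change of the links. The boundaries of an open worldsheet lie along lines of constant $\bar\sigma$, so some strips have a free side in some rows. A Neumann condition is implemented by omitting the link on that side. A D-brane, given by a closed submanifold of $M_0$ times an affine subspace of $\R^{d'}$, is implemented by the half link $\rho_{\rm D}(X_k)/\delta_k$. Here $\rho_{\rm D}$ is the squared distance to the brane, smoothed in $M_0$ away from it. On an unoriented worldsheet, with $B=0$, links may also join two left sides or two right sides. In each case the Hamiltonian remains of the form (\ref{Hbundle}). For vanishing gauge connections the Chan--Paton traces multiply the kernel, as in \cite{Sato}. This covers the regularized type I string.

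\section{Conclusion}

We have constructed an exact Ricci-flat vacuum of string geometry theory for each regularized worldsheet and each background of the class described in section 2. The worldsheet Hamiltonian is encoded in a metric with a parallel null vector, and the Ricci flow of that metric completes it to a solution. A gauge-invariant fluctuation decouples by symmetry. At the momenta (\ref{momenta}) its two-point function is the regularized path integral, at finite $G_N$, for backgrounds of any strength, and independently of the number of spectator coordinates. The same holds with worldsheet fermions and boundaries. For closed bosonic strings in flat space the vacuum is (\ref{flatvac}), and on commensurate worldsheets of every genus the cutoff can be removed by renormalizing the string coupling and the overall normalization.

\section{Discussion}

Theorems \ref{thm:main} and \ref{thm:bundle} use nothing specific to strings. Every Hamiltonian of Laplace type on a vector bundle over a closed manifold governs a fluctuation around some exact vacuum. In particular, vacua exist for any target dimension and for backgrounds that violate the beta-function equations. The critical dimension and these equations must therefore come from another requirement, such as the Weyl invariance of (\ref{sum}), which is how $d$ is fixed in \cite{Sato}.

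The same observation bears on the potential for string backgrounds of \cite{NST,NS}, which is obtained by evaluating the action on a particular static family of configurations. Our vacua depend on $\bar\tau$ and lie outside that family, and the Lagrangian vanishes on all of them. Reproducing the regularized path integral thus fixes neither the configuration nor a non-trivial potential. A selection principle might come from conditions at infinity or from completeness, which we have not imposed. In (\ref{vacuum}) the null lines along $t$ reach $t=+\infty$ at finite affine parameter, and for a general curved target the prescribed theory lies at the end $s=0$ of the flow interval.

Several problems remain open. Theorem \ref{thm:cont} should extend to all moduli, which requires determinant asymptotics on non-uniform lattices or uniformly in the moduli. Its analogue for fermions and curved targets requires the construction of the corresponding continuum field theories. Lorentzian targets and topologically non-trivial $H$-flux are outside the class treated here.

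\appendix

\section{Curvature formulas}

Consider
\begin{equation}
\bar G=2\,ds\,dt+\kappa\,ds^2+\gamma_{ab}(dx^a+\xi^ads)(dx^b+\xi^bds),
\end{equation}
where $\kappa$, $\gamma$ and $\xi$ are arbitrary fields independent of $t$. First let $\xi=0$, and let a dot denote $\partial_s$. The inverse metric is $2\partial_s\partial_t-\kappa\partial_t^2+\gamma^{-1}$. Besides those of $\gamma$, the non-zero Christoffel symbols are
\begin{gather}
\Gamma^t_{ss}=\tfrac12\dot\kappa,\qquad\Gamma^t_{sa}=\tfrac12\partial_a\kappa,\qquad\Gamma^t_{ab}=-\tfrac12\dot\gamma_{ab},\nonumber\\
\Gamma^a_{ss}=-\tfrac12\nabla^a\kappa,\qquad\Gamma^a_{sb}=\tfrac12\gamma^{ac}\dot\gamma_{cb}.
\end{gather}
The non-zero components of the Ricci tensor are
\begin{gather}
\bar R_{ab}=R_{ab},\qquad
\bar R_{sa}=\tfrac12\bigl(\nabla^b\dot\gamma_{ab}-\partial_a\tr\dot\gamma\bigr),\nonumber\\
\bar R_{ss}=-\tfrac12\Box_\gamma\kappa-\tfrac12(\tr\dot\gamma)^{\textstyle\cdot}-\tfrac14\gamma^{ap}\gamma^{bq}\dot\gamma_{ab}\dot\gamma_{pq}.
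\label{A2}
\end{gather}
The Hessian of $t$ is $-\Gamma^t$, that is,
\begin{equation}
\bar\nabla_a\bar\nabla_bt=\tfrac12\dot\gamma_{ab},\qquad
\bar\nabla_s\bar\nabla_at=-\tfrac12\partial_a\kappa,\qquad
\bar\nabla_s\bar\nabla_st=-\tfrac12\dot\kappa.
\label{A3}
\end{equation}
For any function $f$,
\begin{equation}
\bar\Box f=\Box_\gamma f+2\partial_t\dot f-\kappa\,\partial_t^2f+\tfrac12(\tr\dot\gamma)\,\partial_tf,\qquad|dt|^2_{\bar G}=-\kappa.
\label{A4}
\end{equation}

A real $\xi$ can be removed locally by an $s$-dependent change of the coordinates $x^a$. Hence (\ref{A2})--(\ref{A4}) hold for all real $\kappa$, $\gamma$, $\xi$, provided that the dot means $\partial_s-\mathcal L_\xi$ and the index $s$ refers to the vector $\partial_s-\xi^a\partial_a$. Both sides of each formula are rational functions of the fields and of finitely many of their derivatives at a point. Since they agree for all real values, they agree for complex values.

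Finally, let $\bar G$ have dimension $n+2$, and put $\tilde G=e^{2\alpha t}\bar G$. The conformal transformation laws give
\begin{align}
\Ric(\tilde G)&=\Ric(\bar G)-n\alpha\bar\nabla\bar\nabla t+n\alpha^2dt^2-\alpha\bigl(\bar\Box t+n\alpha|dt|^2_{\bar G}\bigr)\bar G,\nonumber\\
\tilde\nabla\tilde\nabla t&=\bar\nabla\bar\nabla t-2\alpha\,dt^2+\alpha|dt|^2_{\bar G}\,\bar G.
\end{align}
The warped product $\hat G=\tilde G+f^2dy^2$ has Ricci tensor $\Ric(\tilde G)-f^{-1}\tilde\nabla\tilde\nabla f-f\,\tilde\Box f\,dy^2$. For $f=e^{\beta t}$ this is
\begin{align}
\Ric(\hat G)={}&\Ric(\bar G)-(n\alpha+\beta)\bar\nabla\bar\nabla t+(n\alpha^2+2\alpha\beta-\beta^2)\,dt^2\nonumber\\
&-\bigl(\bar\Box t+(n\alpha+\beta)|dt|^2_{\bar G}\bigr)\bigl(\alpha\bar G+\beta e^{2(\beta-\alpha)t}dy^2\bigr).
\label{A5}
\end{align}

\begin{thebibliography}{99}

\bibitem{Sato}M. Sato, ``String geometry and non-perturbative formulation of string theory,'' Int. J. Mod. Phys. {\bf A34} (2019) 1950126, arXiv:1709.03506.

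\bibitem{SS}M. Sato, Y. Sugimoto, ``Perturbative string theory from Newtonian limit of string geometry theory,'' arXiv:2002.01774.

\bibitem{SSU}M. Sato, Y. Sugimoto, K. Uzawa, ``Path integrals of perturbative strings on curved backgrounds from string geometry theory,'' arXiv:2203.16304.

\bibitem{SU}M. Sato, K. Uzawa, ``Path-integrals of perturbative superstrings on curved backgrounds from string geometry theory,'' arXiv:2211.16959.

\bibitem{NST}K. Nagasaki, M. Sato, G. Tanaka, ``The perturbative vacua in string geometry theory,'' arXiv:2309.10394.

\bibitem{NS}K. Nagasaki, M. Sato, ``The heterotic perturbative vacua in string geometry theory,'' arXiv:2511.03357.

\bibitem{Eisenhart}L. P. Eisenhart, ``Dynamical trajectories and geodesics,'' Ann. Math. {\bf 30} (1928) 591.

\bibitem{DBKP}C. Duval, G. Burdet, H. P. K\"unzle, M. Perrin, ``Bargmann structures and Newton--Cartan theory,'' Phys. Rev. {\bf D31} (1985) 1841.

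\bibitem{BRT}E. A. Bergshoeff, J. Rosseel, P. K. Townsend, ``Gravity and the spin-2 planar Schr\"odinger equation,'' arXiv:1712.10071.

\bibitem{Tseytlin}A. A. Tseytlin, ``String vacuum backgrounds with covariantly constant null Killing vector and 2d quantum gravity,'' Nucl. Phys. {\bf B390} (1993) 153, hep-th/9209023.

\bibitem{Perelman}G. Perelman, ``The entropy formula for the Ricci flow and its geometric applications,'' math/0211159, section 6.

\bibitem{GT}R. Giles, C. B. Thorn, ``Lattice approach to string theory,'' Phys. Rev. {\bf D16} (1977) 366.

\bibitem{IK}K. Izyurov, M. Khristoforov, ``Asymptotics of the determinant of discrete Laplacians on triangulated and quadrangulated surfaces,'' arXiv:2007.08941.

\bibitem{DeTurck}D. M. DeTurck, ``Deforming metrics in the direction of their Ricci tensors,'' J. Diff. Geom. {\bf 18} (1983) 157.

\bibitem{Taylor}M. E. Taylor, ``Partial Differential Equations III: Nonlinear Equations,'' 2nd ed., Springer, 2011, chapter 15.

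\bibitem{Amann}H. Amann, ``Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems,'' in Function Spaces, Differential Operators and Nonlinear Analysis, Teubner, 1993, p.~9.

\bibitem{Shi}W.-X. Shi, ``Deforming the metric on complete Riemannian manifolds,'' J. Diff. Geom. {\bf 30} (1989) 223.

\bibitem{KSS}P. Kovtun, D. T. Son, A. O. Starinets, ``Viscosity in strongly interacting quantum field theories from black hole physics,'' Phys. Rev. Lett. {\bf 94} (2005) 111601.

\bibitem{GW}S. B. Giddings, S. A. Wolpert, ``A triangulation of moduli space from light-cone string theory,'' Commun. Math. Phys. {\bf 109} (1987) 177.

\bibitem{BGV}N. Berline, E. Getzler, M. Vergne, ``Heat Kernels and Dirac Operators,'' Springer, 1992, chapters 1 and 5.

\bibitem{Polchinski}J. Polchinski, ``String Theory,'' Vol. 2, Cambridge University Press, 1998, chapter 12.

\end{thebibliography}

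\end{document}
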